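\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}

\title{Resolvent Estimates on the Torus in the Optimal Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickman's uniform resolvent conjecture on $\T^n$, $n \geq 5$, is shown to hold when tested on any set of bounded doubling. With an $\varepsilon$-loss, the same is true on every flat torus of dimension $n \geq 4$. It follows that the exponent $\frac{2n}{n-2}$ of Bourgain's discrete restriction conjecture, rather than the decoupling exponent, governs the high moments of arbitrary eigenfunctions. On the other hand, the endpoint resolvent estimate asked for by Dos Santos Ferreira, Kenig and Salo, and the loss-free form of the discrete restriction conjecture, are shown to be false in every even dimension $n \geq 4$.
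\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 3$, let $Q(\xi) := \xi \cdot G\xi$ be a positive definite real quadratic form on $\R^n$ and let $\Delta_Q$ be the operator on $\T^n := \R^n/\Z^n$ with symbol $-4\pi^2 Q(k)$. The Laplacian of any flat torus takes this form in suitable coordinates, and $Q(\xi) = |\xi|^2$ gives the square torus. This article concerns the inequality
\begin{equation}\label{uniform resolvent}
\|u\|_{L^{\frac{2n}{n-2}}(\T^n)} \leq C \|(\Delta_Q + z)u\|_{L^{\frac{2n}{n+2}}(\T^n)}
\end{equation}
for $z \in \C$ very close to the spectrum.

Write $z = (\lambda + i\mu)^2$ with $\lambda \geq 1$. The euclidean version of \eqref{uniform resolvent} is due to Kenig, Ruiz and Sogge~\cite{KRS}. On the torus it was proved for $|\mu| \geq 1$ by Shen~\cite{Shen}. Dos Santos Ferreira, Kenig and Salo~\cite{DKS} extended this to compact manifolds and asked whether the constant stays bounded down to $|\mu| \geq \lambda^{-1}$, that is, to a fixed distance from the real axis. For the square torus, Bourgain, Shao, Sogge and Yao~\cite{BSSY} reached a small negative power of $\lambda$. Hickman~\cite{Hickman} used decoupling to go slightly beyond $|\mu| \geq \lambda^{-1/3}$, and conjectured that $|\mu| \geq \lambda^{-1+\varepsilon}$ is admissible for every $\varepsilon > 0$. The associated spectral projectors have since been studied on general tori in~\cite{GM, GMP}.

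By H\"older's inequality, \eqref{uniform resolvent} implies that
\begin{equation}\label{tested resolvent}
\|\chi_E (\Delta_Q + z)^{-1} \chi_E\|_{2 \to 2} \leq C |E|^{2/n}
\end{equation}
for all measurable $E \subseteq \T^n$. The standard examples which saturate \eqref{tested resolvent} are neighbourhoods of subgroups. The first result establishes \eqref{tested resolvent}, throughout the conjectured region, for every set which resembles a group in the weak sense of having small doubling.

\begin{theorem}\label{resolvent theorem}
Let $K \geq 2$ and let $E \subseteq \T^n$ be a non-empty open set with $|E - E| \leq K|E|$. The following hold for some $C$ depending only on $n$.
\begin{enumerate}[i)]
\item If $n \geq 5$ and $Q(\xi) = |\xi|^2$, then
\begin{equation*}
\|\chi_E (\Delta_Q + z)^{-1} \chi_E\|_{2 \to 2} \lesssim K^C |E|^{2/n} \qquad \textrm{whenever } |\im z| \geq \log(3 + |z|)^{\frac{2n}{n-4}}.
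\end{equation*}
\item If $n \geq 4$ and $Q$ is arbitrary, then for all $\varepsilon > 0$,
\begin{equation*}
\|\chi_E (\Delta_Q + z)^{-1} \chi_E\|_{2 \to 2} \lesssim_{\varepsilon} |z|^{\varepsilon} K^C |E|^{2/n} \qquad \textrm{whenever } |\im z| \geq 1.
\end{equation*}
\end{enumerate}
\end{theorem}

The region in i) contains that of Hickman's conjecture, apart from a bounded set which is covered by ii). No relation between $E$ and $z$ is assumed. Part i) uses a recent preprint of Wei~\cite{Wei}; nothing else in the article depends on it.

To compare with what is known, let
\begin{equation*}
A(\lambda) := \{ k \in \Z^n : |Q(k) - \lambda^2| \leq 1 \}, \qquad \lambda \geq 1.
\end{equation*}
The discrete restriction conjecture of Bourgain~\cite{Bourgain1993}, extended to general $Q$ by Germain and Rydin Myerson~\cite{GM}, asserts that
\begin{equation}\label{discrete restriction}
\|f\|_{L^{\frac{2n}{n-2}}(\T^n)} \lesssim_{\varepsilon} \lambda^{\varepsilon} \|f\|_{L^2(\T^n)} \qquad \textrm{if $\mathrm{supp}\,\hat{f} \subseteq A(\lambda)$.}
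\end{equation}
It would follow if ii) held for all open $E$ without the factor $K^C$. The decoupling theorem of Bourgain and Demeter~\cite{BD2015} gives \eqref{discrete restriction} with the smaller exponent $\frac{2(n+1)}{n-1}$, which corresponds to $|E|^{2/(n+1)}$ in place of $|E|^{2/n}$. Curvature alone cannot give more, even for sets of bounded doubling: if the sphere is replaced by the paraboloid $k_n = k_1^2 + \dots + k_{n-1}^2$, then the power $|E|^{2/(n+1)}$ is attained by boxes. On the square torus the circle method gives sharp estimates for larger exponents~\cite{Bourgain1993, BD2013, Pezzi}, but only sees the set where $|f|/\|f\|_2$ exceeds a fixed power of $\lambda$.

Theorem~\ref{resolvent theorem} has the following consequence, in which no structure is assumed.

\begin{theorem}\label{moment theorem}
Let $n \geq 4$ and $Q$ be arbitrary. There are $c, C > 0$, depending only on $n$, such that if $2 \leq p < \infty$, $\varepsilon > 0$ and $\mathrm{supp}\,\hat{f} \subseteq A(\lambda)$, then
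\begin{equation}\label{moment inequality}
\|f\|_{L^p(\T^n)}^p \lesssim_{p,\varepsilon} \lambda^{\varepsilon} \|\hat{f}\|_{\ell^1}^{p-r} \|\hat{f}\|_{\ell^2}^{r} \qquad \textrm{for} \quad r := \frac{2n}{n-2} - Cp^{-c}.
\end{equation}
\end{theorem}

For large $p$, decoupling gives \eqref{moment inequality} with $r = \frac{2(n+1)}{n-1}$, whilst \eqref{discrete restriction} would give $r = \frac{2n}{n-2}$. The latter value is best possible on the square torus, so Theorem~\ref{moment theorem} is asymptotically sharp. Taking $\hat{f} = \chi_X$ shows that every $X \subseteq A(\lambda)$ satisfies
\begin{equation*}
\#\{ (k_1, \dots, k_{2s}) \in X^{2s} : k_1 + \dots + k_s = k_{s+1} + \dots + k_{2s} \} \lesssim_{s,\varepsilon} \lambda^{\varepsilon} (\#X)^{2s - \frac{n}{n-2} + Cs^{-c}};
\end{equation*}
see~\cite{Mudgal} for earlier work on such energies in low dimensions. By Cauchy--Schwarz, with $s$ large, any generalised arithmetic progression $P \subseteq \Z^n$ of bounded rank therefore has $O_{\varepsilon}(\lambda^{\varepsilon} (\#P)^{1 - 2/n})$ points in $A(\lambda)$.

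The final result shows that \eqref{uniform resolvent} cannot hold at a fixed distance from the real axis. Let $P_m$ denote the orthogonal projection onto the frequencies $k$ with $Q(k) = m$.

\begin{theorem}\label{endpoint theorem}
Suppose that $G$ has integer entries and that either $n = 3$ or $n \geq 4$ is even. There are arbitrarily large $m \in \N$ such that
\begin{equation*}
\|P_m\|_{2 \to \frac{2n}{n-2}} \gtrsim (\log\log m)^{\frac{n-2}{2n}}
\end{equation*}
and, for all $H > 0$,
\begin{equation*}
\|(\Delta_Q + 4\pi^2 m + iH)^{-1}\|_{\frac{2n}{n+2} \to \frac{2n}{n-2}} \gtrsim H^{-1} (\log\log m)^{\frac{n-2}{n}}.
\end{equation*}
\end{theorem}

The question from~\cite{DKS} thus has a negative answer on every rational torus of these dimensions. For $n = 3, 4$ unboundedness is to be expected from the irregularity of the number of lattice points on spheres. For $n \geq 5$ the square torus has no such irregularity, and it has been conjectured that \eqref{discrete restriction} then holds with $\varepsilon = 0$ (see~\cite[Conjecture 1.1]{Pezzi}). Theorem~\ref{endpoint theorem} disproves this for all even $n \geq 6$.

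It is emphasised that neither Hickman's conjecture nor \eqref{discrete restriction} is proved here in full. The factor $K^C$ in Theorem~\ref{resolvent theorem} is not removed, and Remark~\ref{limitation remark} explains why the method cannot remove it.

The main new ingredient is an averaged dispersive estimate for the periodic Schr\"odinger group $U_t$. Weyl differencing shows that if $\chi_E U_t \chi_E$ has large norm, then many frequencies $u$ dual to $E$ have $2tGu$ lying in a single translate of a sumset of $E$. When $E$ is a ball, the measure of the set of such times was estimated by G\"otze~\cite{Gotze} via the geometry of numbers. For general $E$ there is no lattice to work with. Instead, Galilean invariance is used to show that one fixed solution of the Schr\"odinger equation must concentrate at every such time, and the Strichartz estimate limits how often this can happen. The use of symmetry to pass from a mean value to a pointwise bound is in the spirit of Vinogradov's treatment of Weyl sums. Thus decoupling is applied to the paraboloid in $\R^{n+1}$, rather than to the sphere in $\R^n$.

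The rest of the article is organised as follows:
\begin{itemize}
\item In \S\ref{preliminary section} the link with spectral projections is recalled and the results needed from the literature are stated.
\item In \S\ref{proof section} the dispersive estimate is established and Theorem~\ref{resolvent theorem} is deduced.
\item In \S\ref{moment section} Theorem~\ref{moment theorem} is obtained by applying Theorem~\ref{resolvent theorem} to level sets.
\item In \S\ref{endpoint section} Theorem~\ref{endpoint theorem} is proved by reducing the sphere to a cone modulo many primes.
\end{itemize}

\begin{notation}
The relation $X \lesssim_L Y$ means $X \leq C_L Y$ for a constant depending only on $n$, $Q$ and the parameters in $L$. The letter $C$ denotes a constant depending only on $n$, which may change from line to line. Write $e(t) := e^{2\pi i t}$. For $B \subseteq \T^n$ and $j \in \N$, the $j$-fold sumset $B + \dots + B$ is denoted by $jB$. The $L^p(\T^n) \to L^q(\T^n)$ operator norm is $\|\cdot\|_{p \to q}$.
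\end{notation}

\section{Spectral projections, sumsets and Strichartz estimates}\label{preliminary section}

\subsection*{Spectral projections}

If $\im z > 0$ and $g \in L^2(\T^n)$, then by Plancherel's theorem
\begin{equation}\label{imaginary part}
-\im \langle (\Delta_Q + z)^{-1} g, g \rangle = \sum_{k \in \Z^n} \frac{\im z}{|z - 4\pi^2 Q(k)|^2} |\hat{g}(k)|^2.
\end{equation}
For $z = 4\pi^2\lambda^2 + i$ the weight on the right is bounded below on $A(\lambda)$. Taking $g$ supported in $E$ and dualising,
\begin{equation}\label{resolvent to projector}
\int_E |f|^2 \lesssim \|\chi_E (\Delta_Q + 4\pi^2\lambda^2 + i)^{-1} \chi_E\|_{2 \to 2} \|f\|_2^2 \qquad \textrm{if $\mathrm{supp}\,\hat{f} \subseteq A(\lambda)$.}
\end{equation}

This shows that the power $|E|^{2/n}$ in Theorem~\ref{resolvent theorem} ii) is sharp at every scale. Indeed, let $Q(\xi) = |\xi|^2$ and $n \geq 4$, and let $d, L \in \N$ with $L$ odd. The sphere of radius $L$ contains $\gtrsim L^{n-2}$ lattice points. If $f(x) := \sum_{|k| = L} e(d k \cdot x)$ and $E := \{x : \mathrm{dist}(dx, \Z^n) < (10L)^{-1}\}$, then $|E - E| \leq 2^n|E|$ and $\int_E |f|^2 \gtrsim |E|^{2/n}\|f\|_2^2$. The same function shows that \eqref{moment inequality} fails for $r > \frac{2n}{n-2}$.

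\subsection*{Sumsets}

The Pl\"unnecke--Ruzsa inequality and the Balog--Szemer\'edi--Gowers theorem are used in the following form.

\begin{lemma}\label{sumset lemma}
Let $E \subseteq \T^n$ be non-empty and open and let $K \geq 2$.
\begin{enumerate}[i)]
\item If $|E - E| \leq K|E|$, then $|jE - lE| \leq K^{C_{j,l}}|E|$ for all $j, l \in \N$, where $C_{j,l}$ depends only on $j$, $l$ and $n$.
\item If $\|\chi_E \ast \chi_{-E}\|_2^2 \geq K^{-1}|E|^3$, then there is an open set $E' \subseteq E$ with $|E'| \geq K^{-C}|E|$ and $|E' - E'| \leq K^C|E'|$.
\end{enumerate}
\end{lemma}

For finite subsets of an abelian group see~\cite[Chapter 2]{TV}. The above version follows by exhausting $E$ by unions of dyadic cubes of equal size and applying the finite statements to the set of corners. Versions for general locally compact groups are given in~\cite{Tao}.

\subsection*{Strichartz estimates}

Let $U_t$ be the Fourier multiplier operator on $\T^n$ with symbol $e(tQ(k))$. A pair $(S, a_0)$ with $S, a_0 \geq 1$ is said to be \emph{admissible at frequency $M$} if
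\begin{equation}\label{Strichartz}
\int_I \int_{\{x \,:\, |U_t g(x)|^2 > a\}} |U_t g(x)|^2 \,\ud x \,\ud t \leq S a^{-2/n}
\end{equation}
for all $a \geq a_0$, all intervals $I \subseteq \R$ of length $1$ and all $g$ with $\|g\|_2 \leq 1$ and $\mathrm{supp}\,\hat{g} \subseteq [-M,M]^n$.

\begin{theorem}[Bourgain--Demeter~\cite{BD2015}]\label{BD theorem}
For every $Q$, $M \geq 1$ and $\varepsilon > 0$ there is a pair $(S, 1)$, admissible at frequency $M$, with $S \lesssim_{\varepsilon} M^{\varepsilon}$.
\end{theorem}

This is Chebyshev's inequality applied to the bound
\begin{equation*}
\|U_t g\|_{L^{2 + 4/n}(\T^n \times I)} \lesssim_{\varepsilon} M^{\varepsilon}\|g\|_2.
\end{equation*}
The latter is stated in~\cite[Theorem 2.4]{BD2015} for diagonal $Q$. Its proof, a rescaling of~\cite[Theorem 2.2]{BD2015} followed by an appeal to periodicity, applies to any positive definite $Q$.

\begin{theorem}[{Wei~\cite[Theorem 1.3]{Wei}}]\label{Wei theorem}
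If $Q(\xi) = |\xi|^2$, then for every $M \geq 1$ there is a pair $(S, a_0)$, admissible at frequency $M$, with $S \lesssim 1$ and $a_0 \lesssim \log(2 + M)^n$.
\end{theorem}

This is inequality (1.10) of~\cite{Wei}, which is derived there from a subcritical estimate of Yang.

\section{The proof of Theorem~\ref{resolvent theorem}}\label{proof section}

On $\R^n$ the dispersive estimate shows that the set of times at which $\|\chi_F U_t \chi_F\|_{2 \to 2} > \eta$ has measure $O(|F|^{2/n}\eta^{-2/n})$. Theorem~\ref{resolvent theorem} is deduced from the following periodic substitute. Let $D_N \subseteq \T^n$ denote the open ball of radius $1/N$ about the origin.

\begin{proposition}\label{dispersive proposition}
Let $N \geq 10$ and $K \geq 2$. Suppose $B \subseteq \T^n$ is open, of measure $\sigma$, and satisfies
\begin{equation*}
B = -B, \qquad D_N \subseteq B, \qquad |B + B| \leq K\sigma.
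\end{equation*}
Let $F$ be a measurable set with $F - F \subseteq B$ and let $(S, a_0)$ be admissible at frequency $M := CN^{2n+1}$. For every interval $I$ of length $1$ and every $\eta \geq K^C (a_0\sigma)^{1/2}$,
\begin{equation*}
\big|\{ t \in I : \|\chi_F U_t \chi_F\|_{2 \to 2} > \eta \}\big| \leq K^C S \sigma^{2/n} \eta^{-4/n}.
\end{equation*}
\end{proposition}

The power $\eta^{-4/n}$ is integrable at the origin when $n \geq 5$ and diverges logarithmically when $n = 4$. This accounts for the dimensions in Theorem~\ref{resolvent theorem}.

\subsection*{A wave adapted to $B$}

Fix an even, smooth probability density $\varphi$ supported in the open unit ball of $\R^n$ and let $\varphi_N := N^n\varphi(N \,\cdot\,)$. Define
\begin{equation*}
h := \frac{\chi_B \ast \varphi_N}{\|\chi_B \ast \varphi_N\|_2}, \qquad \Phi := h \ast h, \qquad s := \int_{\T^n} \Phi^2, \qquad \Theta := s^{-1}\Phi^2, \qquad \nu := \hat{\Theta}.
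\end{equation*}
The function $h$ is smooth, even and non-negative, and it vanishes off $2B$. Hence $\Phi$ vanishes off $4B$, satisfies $0 \leq \Phi \leq \Phi(0) = 1$ and has non-negative Fourier coefficients. It follows that $\Theta$ is an even probability density with $\Theta \leq s^{-1}\chi_{4B}$, and that
\begin{equation}\label{nu properties}
0 \leq \nu \leq 1, \qquad \sum_{u \in \Z^n} \nu(u) = \Theta(0) = s^{-1}.
\end{equation}
Since $\chi_B \ast \varphi_N$ is bounded by $1$ and has integral $\sigma$, one has $\int \Phi = \|h\|_1^2 \geq \sigma$. By Cauchy--Schwarz and Lemma~\ref{sumset lemma} i),
\begin{equation}\label{s lower bound}
s \geq \sigma^2/|4B| \geq \max\{ \sigma^2, K^{-C}\sigma \}.
\end{equation}

The frequencies dual to $B$ are those at which $\nu$ is large. For $0 < \theta \leq 1$ and $t \in \R$ let
\begin{equation*}
J_{\theta}(t) := \max_{y \in \T^n} \#\{ u \in \Z^n : \nu(u) \geq \theta \textrm{ and } 2tGu \in y + 4B \},
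\end{equation*}
where $2tGu$ is taken modulo $\Z^n$. This is finite by \eqref{nu properties}. Finally, fix $b := n + 3$ and let $\mathcal{D}$ be the set of powers of $2$ in the interval $(\sigma/2, 1]$.

\subsection*{Weyl differencing}

\begin{lemma}\label{Weyl lemma}
For all $t \in \R$,
\begin{equation*}
\|\chi_F U_t \chi_F\|_{2 \to 2}^2 \leq K^C \sigma \Big( 1 + \sum_{\theta \in \mathcal{D}} \theta^b J_{\theta}(t) \Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Xi$ be the convolution of $\chi_{(4b+1)B}$ with $b$ copies of $\Theta$. Then $\Xi = 1$ on $B$ and
\begin{equation*}
|\hat{\Xi}(u)| \leq V \nu(u)^b, \qquad \textrm{where } V := |(4b+1)B| \leq K^C\sigma.
\end{equation*}
Suppose $g_1, g_2$ vanish off $F$ and have unit $L^2$ norm. The function $W(y) := \int g_1(x + y)\overline{g_2(x)} \,\ud x$ vanishes off $F - F$, so $W = W\Xi^2$. Its Fourier coefficients $\hat{g}_1(k)\overline{\hat{g}_2(k)}$ have $\ell^1$ norm at most $1$. Consequently,
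\begin{equation*}
\langle U_t g_1, g_2 \rangle = \sum_{k} \hat{W}(k) e(tQ(k)) = \sum_{k} \hat{W}(k) \Sigma(k),
\end{equation*}
where
\begin{equation*}
\Sigma(k) := \sum_{u, v \in \Z^n} \hat{\Xi}(u)\hat{\Xi}(v) e(tQ(k + u + v)).
\end{equation*}
It therefore suffices to bound $|\Sigma(k)|^2$ uniformly in $k$.

Expanding the phase and writing $c_u := \hat{\Xi}(u) e(tQ(u) + 2tGu \cdot k)$,
\begin{equation*}
|\Sigma(k)| \leq V \sum_{v} \nu(v) \Big| \sum_{u} c_u e(2tGu \cdot v) \Big|.
\end{equation*}
Apply Cauchy--Schwarz in $v$, expand the square and sum in $v$ by Fourier inversion. Using \eqref{nu properties} and $\Theta \leq s^{-1}\chi_{4B}$,
\begin{align*}
|\Sigma(k)|^2 &\leq V^2 s^{-1} \sum_{u, u'} c_u \overline{c_{u'}} \, \Theta(2tG(u - u')) \\
&\leq V^4 s^{-3} \sup_{y \in \T^n} \sum_{u \,:\, 2tGu \in y + 4B} \nu(u)^b.
\end{align*}
By \eqref{s lower bound}, $V^4 s^{-3} \leq K^C\sigma$. The terms with $\nu(u) < \sigma$ contribute at most $\sigma^{b-1}s^{-1} \leq 1$ to the last sum. Every other term has $\theta \leq \nu(u) < 2\theta$ for some $\theta \in \mathcal{D}$, and the lemma follows.
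\end{proof}

\subsection*{Consequences of Galilean invariance}

The next lemma is the key step. It is important that the initial datum $h$ does not depend on $t$.

\begin{lemma}\label{concentration lemma}
Let $0 < \theta \leq 1$ and $\kappa_{\theta} := \theta^2 s/|6B|$. If $J := J_{\theta}(t) \geq 1$, then
\begin{equation*}
\int_{\{|U_t h|^2 > \kappa_{\theta} J/4\}} |U_t h(x)|^2 \,\ud x \geq \frac{\kappa_{\theta}^{1/2}}{2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $y$ attain the maximum defining $J_{\theta}(t)$ and let $\mathcal{U}$ be the corresponding set of $J$ frequencies. For $u \in \mathcal{U}$ define
\begin{equation*}
h_u(x) := e(u \cdot x) h(x - 2tGu).
\end{equation*}
Each $h_u$ vanishes off $\Omega := y + 6B$. Furthermore,
\begin{equation*}
\iint \Phi(x - x') h_u(x) \overline{h_u(x')} \,\ud x \,\ud x' = \int \Phi(w)^2 e(u \cdot w) \,\ud w = s\nu(u) \geq s\theta.
\end{equation*}
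Sum over $u \in \mathcal{U}$ and apply Cauchy--Schwarz on $\Omega \times \Omega$ to obtain
\begin{equation}\label{correlation}
(s\theta J)^2 \leq s|\Omega| \iint \Big| \sum_{u \in \mathcal{U}} h_u(x)\overline{h_u(x')} \Big|^2 \,\ud x \,\ud x' = s|\Omega| \sum_{u, u' \in \mathcal{U}} |\langle h_u, h_{u'} \rangle|^2.
\end{equation}

On the other hand, $\hat{h}_u(k + u) = e(-2tGu \cdot k)\hat{h}(k)$, and so
\begin{equation*}
U_t h_u(x) = e(tQ(u)) e(u \cdot x) U_t h(x).
\end{equation*}
Let $\rho := |U_t h|^2$, which is a probability density. Since $U_t$ is unitary, $|\langle h_u, h_{u'} \rangle| = |\hat{\rho}(u' - u)|$. By \eqref{correlation} there is therefore some $u' \in \mathcal{U}$ with
\begin{equation*}
\sum_{u \in \mathcal{U}} |\hat{\rho}(u' - u)|^2 \geq \kappa_{\theta} J.
\end{equation*}
Split $\rho = \rho_0 + \rho_1$, where $\rho_0 := \rho\,\chi_{\{\rho \leq \kappa_{\theta} J/4\}}$. By Plancherel's theorem $\|\hat{\rho}_0\|_{\ell^2}^2 \leq \kappa_{\theta} J/4$, whilst $\|\hat{\rho}_1\|_{\ell^{\infty}} \leq \|\rho_1\|_1$. Hence
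\begin{equation*}
(\kappa_{\theta} J)^{1/2} \leq \tfrac{1}{2}(\kappa_{\theta} J)^{1/2} + J^{1/2}\|\rho_1\|_1,
\end{equation*}
which is the desired bound.
\end{proof}

\subsection*{Proof of the dispersive estimate}

\begin{proof}[Proof (of Proposition~\ref{dispersive proposition})]
Write $h = h_0 + h_1$, where $h_0$ is the part of the Fourier series with frequencies in $[-M,M]^n$. Since $\sigma \geq |D_N|$, one has $\|\nabla h\|_2 \leq CN/\sigma \leq CN^{n+1}$, and so $\|h_1\|_2 \leq CN^{n+1}/M$. By \eqref{s lower bound}, $\kappa_{\theta}^{1/2} \geq \sigma^2/2 \geq C^{-1}N^{-2n}$ for all $\theta \in \mathcal{D}$. If the constant in the definition of $M$ is large enough, then
\begin{equation*}
16\|h_1\|_2^2 \leq \kappa_{\theta}^{1/2} \qquad \textrm{for all $\theta \in \mathcal{D}$.}
\end{equation*}
For any $a > 0$ there is the pointwise inequality
\begin{equation*}
|U_t h|^2 \chi_{\{|U_t h|^2 > 4a\}} \leq 4|U_t h_0|^2 \chi_{\{|U_t h_0|^2 > a\}} + 4|U_t h_1|^2.
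\end{equation*}
Thus, whenever $\theta \in \mathcal{D}$ and $J_{\theta}(t) \geq 1$, Lemma~\ref{concentration lemma} implies
\begin{equation}\label{truncated concentration}
\int_{\{|U_t h_0|^2 > \kappa_{\theta} J_{\theta}(t)/16\}} |U_t h_0|^2 \geq \frac{\kappa_{\theta}^{1/2}}{16}.
\end{equation}

Now suppose $\|\chi_F U_t \chi_F\|_{2 \to 2} > \eta$. By the lower bound on $\eta$, the term $1$ in Lemma~\ref{Weyl lemma} can be absorbed into the left-hand side. Since $\sum_{\theta \in \mathcal{D}} \theta \leq 2$, there is some $\theta \in \mathcal{D}$ with
\begin{equation*}
J_{\theta}(t) \geq K^{-C}\theta^{1-b}\eta^2\sigma^{-1}.
\end{equation*}
Recall that $b = n + 3$, and note that $\kappa_{\theta} \geq K^{-C}\theta^2$ by \eqref{s lower bound} and Lemma~\ref{sumset lemma} i). For a suitable $C_1$ depending only on $n$, it follows from \eqref{truncated concentration} that $t$ belongs to
\begin{equation*}
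T_{\theta} := \Big\{ t \in \R : \int_{\{|U_t h_0|^2 > a_{\theta}\}} |U_t h_0|^2 \geq K^{-C_1}\theta \Big\}, \qquad a_{\theta} := K^{-C_1}\theta^{-n}\eta^2\sigma^{-1}.
\end{equation*}
The hypothesis on $\eta$ ensures that $a_{\theta} \geq a_0$. Applying \eqref{Strichartz} to $h_0$,
\begin{equation*}
|T_{\theta} \cap I| \leq K^{C_1}\theta^{-1} S a_{\theta}^{-2/n} \leq K^C S\, \theta\, \sigma^{2/n}\eta^{-4/n}.
\end{equation*}
Summing over $\theta \in \mathcal{D}$ concludes the proof.
\end{proof}

\subsection*{Proof of the resolvent bounds}

\begin{proof}[Proof (of Theorem~\ref{resolvent theorem})]
In both parts $|\im z| \geq 1$. Fix $\psi \in C_c^{\infty}(\R)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Decompose $(\Delta_Q + z)^{-1} = R_0 + R_1$, where $R_0$ has symbol
\begin{equation*}
\psi(Q(k)/|z|)\,(z - 4\pi^2 Q(k))^{-1}.
\end{equation*}
The symbol of $R_1$ is $O((1 + |k|^2)^{-1})$. By the Sobolev and H\"older inequalities, $\|\chi_E R_1 \chi_E\|_{2 \to 2} \lesssim |E|^{2/n}$.

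To treat $R_0$, fix a smooth probability density $\phi$ supported in the open unit ball of $\R^n$ which is a function of $x \cdot G^{-1}x$. Then $\hat{\phi}(\xi) = \zeta(Q(\xi))$ for an entire function $\zeta$ with $\zeta(0) = 1$. Let $N := N_0|z|^{1/2}$, where the constant $N_0 \geq 10$ is so large that
\begin{equation*}
\omega(\tau) := \psi(\tau)\zeta(\tau/N_0^2)^{-2}
\end{equation*}
is smooth. Let $\Gamma$ denote convolution with $\phi_N := N^n\phi(N \,\cdot\,)$. Then $R_0 = \Gamma \tilde{R}_0 \Gamma$, where $\tilde{R}_0$ has symbol $\omega(Q(k)/|z|)(z - 4\pi^2 Q(k))^{-1}$.

The Fourier transform of $\tau \mapsto (z - 4\pi^2\tau)^{-1}$ is $O(e^{-|t|/2\pi})$, and that of $\tau \mapsto \omega(\tau/|z|)$ is $|z|\hat{\omega}(|z|t)$. Convolving the two,
\begin{equation*}
\tilde{R}_0 = \int_{\R} w_z(t) U_t \,\ud t, \qquad |w_z(t)| \lesssim (1 + |t|)^{-2}.
\end{equation*}
Define
\begin{equation*}
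F := E + D_N, \qquad B := F - F, \qquad \delta := \sup_{x \in \T^n} \frac{|E \cap (x + D_N)|}{|D_N|} \leq 1.
\end{equation*}
Then $\Gamma\chi_E = \chi_F\Gamma\chi_E$ and, by Schur's test, $\|\Gamma\chi_E\|_{2 \to 2}^2 \leq \|\phi_N \ast \chi_E\|_{\infty} \lesssim \delta$. Therefore
\begin{equation}\label{low frequency}
\|\chi_E R_0 \chi_E\|_{2 \to 2} \lesssim \delta \sup_{|I| = 1} \int_I \|\chi_F U_t \chi_F\|_{2 \to 2} \,\ud t.
\end{equation}

It is claimed that
\begin{equation}\label{thickened doubling}
\delta|B + B| \leq K^C|E| \qquad \textrm{and} \qquad |E| \leq \delta|B|.
\end{equation}
For the first inequality, let $Y$ be a maximal $2/N$-separated subset of $2E - 2E$, so that $|B + B| \leq C\,\#Y\,|D_N|$. For any $x$, the translates of $E \cap (x + D_N)$ by the points of $Y$ are disjoint subsets of $3E - 2E$. Hence $\delta\,\#Y\,|D_N| \leq |3E - 2E|$ and Lemma~\ref{sumset lemma} i) applies. The second inequality follows from
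\begin{equation*}
|E||D_N| = \int_F |E \cap (x + D_N)| \,\ud x \leq \delta|D_N||F|.
\end{equation*}

By \eqref{thickened doubling}, Proposition~\ref{dispersive proposition} applies to $B$ with $K$ replaced by $K^C$. Moreover, $\sigma := |B|$ satisfies $\delta\sigma^{\gamma} \leq (\delta\sigma)^{\gamma} \leq K^C|E|^{\gamma}$ for $0 < \gamma \leq 1$. The operator $\chi_F U_t \chi_F$ is a contraction, so integrating the distribution function in \eqref{low frequency} gives
\begin{equation}\label{master bound}
\|\chi_E (\Delta_Q + z)^{-1} \chi_E\|_{2 \to 2} \lesssim K^C \Big( a_0^{1/2}|E|^{1/2} + S|E|^{2/n}\Big( 1 + \int_{\sigma^{1/2}}^1 \eta^{-4/n} \,\ud \eta \Big) \Big)
\end{equation}
for any pair $(S, a_0)$ which is admissible at frequency $CN^{2n+1}$.

If $n \geq 4$, then $|E|^{1/2} \leq |E|^{2/n}$ and the integral is $O(\log N)$. Part ii) now follows from Theorem~\ref{BD theorem}.

In the setting of i) the integral is $O(1)$. Writing $L := \log(3 + |z|)$, Theorem~\ref{Wei theorem} shows that the right-hand side of \eqref{master bound} is
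\begin{equation*}
O\big( K^C (L^{n/2}|E|^{1/2} + |E|^{2/n}) \big).
\end{equation*}
This is acceptable if $|E| \leq L^{-n^2/(n-4)}$. Otherwise $|E|^{2/n} \geq L^{-2n/(n-4)} \geq |\im z|^{-1}$, and the result follows from the trivial bound $\|(\Delta_Q + z)^{-1}\|_{2 \to 2} \leq |\im z|^{-1}$.
\end{proof}

\begin{remark}\label{limitation remark}
Some structural hypothesis is needed in Proposition~\ref{dispersive proposition}. On the square torus, let $F$ be an arbitrarily thin neighbourhood of $\{x_1 = 0\} \cup \{x_2 = 0\}$. If $g$ is a narrow bump on $\T$, then $U_t$ maps $g(x_1)\,U_{-t}g(x_2)$ to $U_t g(x_1)\,g(x_2)$. Thus $\|\chi_F U_t \chi_F\|_{2 \to 2} = 1$ for every $t$, and for general sets one cannot take operator norms inside the time integral as in \eqref{low frequency}.
\end{remark}

\section{Moment estimates via the Balog--Szemer\'edi--Gowers theorem}\label{moment section}

Theorem~\ref{resolvent theorem} shows that any level set which violates the bound predicted by \eqref{discrete restriction} must have small additive energy.

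\begin{corollary}\label{level set corollary}
Let $n \geq 4$, $\mathrm{supp}\,\hat{f} \subseteq A(\lambda)$, $\alpha > 0$ and $K \geq 2$. If $E := \{|f| > \alpha\}$ satisfies $\|\chi_E \ast \chi_{-E}\|_2^2 \geq K^{-1}|E|^3$, then for all $\varepsilon > 0$,
\begin{equation*}
|E| \lesssim_{\varepsilon} \lambda^{\varepsilon} K^C \big( \alpha^{-1}\|f\|_2 \big)^{\frac{2n}{n-2}}.
\end{equation*}
\end{corollary}

\begin{proof}
One may assume $E$ is non-empty. Let $E' \subseteq E$ be given by Lemma~\ref{sumset lemma} ii). By \eqref{resolvent to projector} and Theorem~\ref{resolvent theorem} ii),
\begin{equation*}
\alpha^2|E'| \lesssim_{\varepsilon} \lambda^{\varepsilon} K^C |E'|^{2/n}\|f\|_2^2.
\end{equation*}
Rearrange and use $|E| \leq K^C|E'|$.
\end{proof}

Theorem~\ref{moment theorem} follows from a dichotomy. On doubling the exponent, either the normalised moment drops substantially, or some level set has large energy.

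\begin{proof}[Proof (of Theorem~\ref{moment theorem})]
First suppose $p$ is a power of $2$. Replacing $\hat{f}$ by $|\hat{f}|$ does not decrease $\|f\|_p$, so one may assume that $\hat{f} \geq 0$ and $\|\hat{f}\|_{\ell^1} = 1$. In particular, $|f| \leq 1$. Write $M_q := \int |f|^q$.

Fix $q \geq 2$, let $L := M_q/M_{2q} \geq 1$ and define $\alpha$ by $\alpha^q = (2L)^{-1}$, so that $\alpha \geq (2L)^{-1}$. Consider the sets
\begin{equation*}
E := \{|f| > \alpha\} \qquad \textrm{and} \qquad \tilde{E} := \{|f| > \alpha^2/2\}.
\end{equation*}
Since $M_{2q} \leq \alpha^q M_q + |E|$, it follows that $|E| \geq M_{2q}/2$. By Chebyshev's inequality,
\begin{equation}\label{lower level set}
|\tilde{E}| \leq 2^q\alpha^{-2q}M_q \lesssim_q L^3|E|.
\end{equation}

Let $g := \chi_E \bar{f}/|f|$. As $\hat{f}$ is a probability measure on $\Z^n$, Cauchy--Schwarz gives
\begin{equation*}
\alpha^2|E|^2 \leq \Big| \sum_k \hat{f}(k)\hat{g}(-k) \Big|^2 \leq \sum_k \hat{f}(k)|\hat{g}(-k)|^2 \leq \int_E \int_E |f(x - y)| \,\ud x \,\ud y.
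\end{equation*}
Thus $\int_{\tilde{E}} \chi_E \ast \chi_{-E} \geq \alpha^2|E|^2/2$. By \eqref{lower level set} and another application of Cauchy--Schwarz,
\begin{equation*}
\|\chi_E \ast \chi_{-E}\|_2^2 \geq \frac{\alpha^4|E|^4}{4|\tilde{E}|} \gtrsim_q L^{-7}|E|^3.
\end{equation*}
Corollary~\ref{level set corollary} now yields
\begin{equation}\label{moment recursion}
M_{2q} \lesssim_{q,\varepsilon} \lambda^{\varepsilon} (M_q/M_{2q})^{C_2} \|f\|_2^{\frac{2n}{n-2}},
\end{equation}
where $C_2 > 0$ depends only on $n$ and, in particular, not on $q$.

Let $\tilde{M}_q := M_q\|f\|_2^{-2n/(n-2)}$ and $\gamma := C_2/(C_2 + 1) < 1$. Then \eqref{moment recursion} implies $\tilde{M}_{2q} \lesssim_{q,\varepsilon} \lambda^{\varepsilon}\tilde{M}_q^{\gamma}$. Starting from $\tilde{M}_2 = \|f\|_2^{-4/(n-2)}$ and iterating, one obtains \eqref{moment inequality} for $p = 2^j$ with
\begin{equation*}
r = \frac{2n}{n-2} - \frac{4\gamma^{j-1}}{n-2}.
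\end{equation*}
If $2^j \leq p < 2^{j+1}$, then the same $r$ is admissible for general $f$, because $\|f\|_{\infty} \leq \|\hat{f}\|_{\ell^1}$. Finally, $\gamma^{j-1} \leq (p/4)^{-c}$ for $c := \log_2(1/\gamma)$, and decreasing $r$ only weakens \eqref{moment inequality}.
\end{proof}

\section{Failure at the endpoint}\label{endpoint section}

If a prime $\ell$ divides $m$, then the sphere $Q(k) = m$ reduces to a cone modulo $\ell$. In even dimensions the Fourier transform of a cone over $\F_{\ell}$ is unusually large on the dual cone, a familiar phenomenon in the finite field restriction theory initiated in~\cite{MT}. At the critical exponent each such prime contributes a factor of about $1 + 1/\ell$, and the product diverges. The mechanism is similar to that of Bourgain's logarithmic example for the parabola~\cite{BourgainGAFA}.

\begin{proof}[Proof (of Theorem~\ref{endpoint theorem})]
Let $p := \frac{2n}{n-2}$. Put $m_0 := 0$ if $n$ is even and $m_0 := -\det G$ if $n = 3$. For a prime $\ell \nmid 2\det G$ and $v \in \F_{\ell}^n$, define
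\begin{equation*}
s_{\ell}(v) := \ell^{1-n} \sum_{\substack{k \in \F_{\ell}^n \\ Q(k) = m_0}} e(k \cdot v/\ell) \qquad \textrm{and} \qquad c_{\ell} := s_{\ell}(0)^{-p/2} \sum_{v \in \F_{\ell}^n} |s_{\ell}(v)|^p.
\end{equation*}
Let $Q^*(v) := v \cdot G^{-1}v$ and let $\tau_{\ell}$ be the quadratic Gauss sum, so that $\tau_{\ell}^2 = \big(\frac{-1}{\ell}\big)\ell$. Detecting the equation with additive characters and completing the square,
\begin{equation*}
s_{\ell}(v) = \chi_{\{0\}}(v) + \Big(\frac{\det G}{\ell}\Big) \frac{\tau_{\ell}^n}{\ell^n} \sum_{t \in \F_{\ell}^{\times}} \Big(\frac{t}{\ell}\Big)^n e\Big( -\frac{tm_0 + (4t)^{-1}Q^*(v)}{\ell} \Big).
\end{equation*}

If $n = 3$, then this gives $s_{\ell}(0) = 1 + 1/\ell$, and so $c_{\ell} \geq s_{\ell}(0)^3 \geq 1 + 1/\ell$.

If $n$ is even, write $\epsilon_{\ell} := \big(\frac{(-1)^{n/2}\det G}{\ell}\big)$. Then $s_{\ell}(0) = 1 + \epsilon_{\ell}(\ell - 1)\ell^{-n/2}$ and
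\begin{equation*}
|s_{\ell}(v)| = (\ell - 1)\ell^{-n/2} \qquad \textrm{whenever $v \neq 0$ and $Q^*(v) = 0$.}
\end{equation*}
The forms $Q^*$ and $Q$ are equivalent over $\F_{\ell}$, so there are $\ell^{n-1}s_{\ell}(0) - 1$ such $v$. Since $p(n/2 - 1) = n$,
\begin{equation*}
c_{\ell} \geq s_{\ell}(0)^{p/2} + \ell^{-1} - O(\ell^{-2}).
\end{equation*}
For $n \geq 6$ the right-hand side is $1 + \ell^{-1} - O(\ell^{-2})$. For $n = 4$ it is $1 + 3\ell^{-1} - O(\ell^{-2})$ whenever $\epsilon_{\ell} = 1$, and these primes have density at least $1/2$.

Given a large parameter $y$, let $q$ be the product of the primes $\ell \leq y$ not dividing $2\det G$, keeping only those with $\epsilon_{\ell} = 1$ if $n = 4$. In all cases Mertens' theorem (in arithmetic progressions, if $n = 4$) gives
\begin{equation}\label{Mertens}
\prod_{\ell \mid q} c_{\ell} \gtrsim \log y.
\end{equation}
Consider the trigonometric polynomial
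\begin{equation*}
g(x) := \sum_{\substack{k \in \{0, \dots, q-1\}^n \\ Q(k) \equiv m_0 \bmod q}} e(k \cdot x).
\end{equation*}
By the Chinese remainder theorem, $g(v/q) = q^{n-1}\prod_{\ell \mid q} s_{\ell}(u_{\ell}v)$ for $v \in \Z^n$, where $u_{\ell}$ is the inverse of $q/\ell$ modulo $\ell$. The Marcinkiewicz--Zygmund sampling inequality~\cite[Chapter X]{Zygmund}, applied in each variable, therefore gives
\begin{equation}\label{g lower bound}
\|g\|_p \gtrsim \Big( q^{-n} \sum_{v \in (\Z/q\Z)^n} |g(v/q)|^p \Big)^{1/p} = q^{n/2} \prod_{\ell \mid q} c_{\ell}^{1/p} s_{\ell}(0)^{1/2}.
\end{equation}

On the other hand, $g = \sum_m P_m g$, where $m$ ranges over the $O(q)$ integers with $m \equiv m_0 \bmod q$ and $0 \leq m \lesssim q^2$. Let $\Lambda$ be the largest of the corresponding norms $\|P_m\|_{2 \to p}$. By the triangle inequality, Cauchy--Schwarz and the identity $\|g\|_2^2 = g(0)$,
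\begin{equation}\label{g upper bound}
\|g\|_p \lesssim \Lambda q^{1/2}\|g\|_2 = \Lambda q^{n/2} \prod_{\ell \mid q} s_{\ell}(0)^{1/2}.
\end{equation}
Combining \eqref{Mertens}, \eqref{g lower bound} and \eqref{g upper bound}, there is some $m \lesssim q^2 \leq 16^y$ with $\|P_m\|_{2 \to p} \gtrsim (\log y)^{1/p}$. Each $P_m$ is bounded, so $m \to \infty$ as $y \to \infty$. This proves the first assertion.

Finally, \eqref{imaginary part} with $z = 4\pi^2 m + iH$ shows that
\begin{equation*}
\|(\Delta_Q + z)^{-1}\|_{p' \to p} \geq H^{-1}\|P_m\|_{p' \to 2}^2 = H^{-1}\|P_m\|_{2 \to p}^2,
\end{equation*}
where $p' = \frac{2n}{n+2}$. The second assertion follows.
\end{proof}

\end{document}
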